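# No exact scars on the bridge between integrability and Rydberg blockade in Ising chains with transverse and longitudinal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising chain with transverse and longitudinal fields interpolates between free spins and the PXP model, and numerics on up to 18 sites have indicated that quantum many-body scars (QMBS) survive at finite coupling. In this work we prove that neither of the two standard exact mechanisms of scarring operates in long chains, for any Ising coupling $J\neq0$ and any longitudinal field $h$. First, all eigenstates and all time-averaged states have full local support: every sufficiently long window contains a block of prescribed length whose reduced density matrix is bounded below, uniformly in the system size. This excludes matrix product eigenstates of bounded bond dimension, towers built from them, and projector embeddings, even with disorder. Second, the Néel state, the polarized state and all other periodic spin configurations never revive perfectly in the infinite chain, and their largest weight on a single energy level is $o(N^{-1/2})$ for $N$ sites. On the Rydberg line, exact scars of these types therefore exist only at the two endpoints.

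## I. Introduction

An isolated many-body system usually forgets its initial state, in the sense that local observables relax to thermal values. The eigenstate thermalization hypothesis explains this by the thermal character of individual eigenstates [1]. Integrable systems escape thermalization through their conservation laws [2].

A different exception appeared in Rydberg arrays prepared in the Néel state $|\mathbb Z_2\rangle=|{\downarrow\uparrow\downarrow\uparrow}\cdots\rangle$ [3]. It was traced to atypical eigenstates of the PXP model, the QMBS [4]. Most solvable examples of scarring rest on one of two exact mechanisms [5].

- **Local constraints.** Certain states of a few neighboring spins never occur. This underlies projector embeddings [6] and the matrix product state (MPS) scars of the PXP model [7].
- **Perfect revivals.** A simple state returns exactly to itself, because it is spanned by a tower of equally spaced levels [8].

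Peng and Cui [9] asked whether scars survive when the PXP constraint is relaxed to a finite repulsion $V$. This gives a line in the $(h,J)$ plane of the Ising chain with transverse and longitudinal fields. Diagonalizing rings of up to 18 sites, they found a smooth non-thermal crossover from the integrable point $V=0$ to the PXP limit, with scar signatures already at moderate $V$. They also studied the polarized state $|\mathbb Z_0\rangle=|{\downarrow\downarrow}\cdots\rangle$. Related numerical studies link scars to integrability and to criticality [10]. These findings raise two questions. Does some local constraint, perhaps a longer or deformed one, survive at finite $V$? And do the revivals become perfect anywhere in the plane?

To our knowledge both questions have remained open. Chiba proved that the chain has no nontrivial local conserved quantity when $Jh\neq0$ [11], but this does not restrict individual eigenstates. Bocini and Fagotti argued against area-law eigenstates at the free-fermion critical point [12]. A local criterion for an injective MPS to be an eigenstate is now available [13], but it leaves a separate nonlinear problem for each bond dimension. Meanwhile, exact scars have been found in other spin chains [14], and in the same Ising model on the ladder and the square lattice [15]. For the weight of a product state on one level, the general Berry–Esseen theorem gives $O(N^{-1/2})$ [16], which still allows a perfect tower.

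In this work we answer both questions in the negative for all $J\neq0$ and all $h$ (Table I). Theorem 1 shows that the dynamics is incompatible with every extensive family of local constraints. It covers all initial states, infinite times and site-dependent couplings. It is a many-body counterpart of the full-support theorem of Dyatlov and Jin for chaotic eigenfunctions [17], although the proof is unrelated. Theorem 2 excludes perfect revivals. The theorems concern exact scarring, and they do not assert that the chain thermalizes.

| Property for large $N$ | $V=0$ | $0<V<\infty$, and all $J\ne0$ | PXP |
|---|---|---|---|
| Eigenstates obeying a local constraint at every position | yes | **no** | yes |
| Eigenstates of bounded bond dimension | yes | **no** | yes [7] |
| Perfect revival of the Néel state | yes | **no** | not treated |
| Largest weight of the Néel state on one level | $\asymp N^{-1/2}$ | $o(N^{-1/2})$ | not treated |

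*Table I. Exact scar structures along the Rydberg line. The middle column is proved here.*

Section II introduces the model and the dynamical quantities. Sections III and IV treat local support and revivals, and Section V summarizes. Appendices A and B contain the estimates near the ends of the Rydberg line and at short times.

## II. Model and formalism

### A. The Ising chain and its limits

Let $X_j,Y_j,Z_j$ be the Pauli matrices at site $j$. On a ring of $N$ sites,

$$H(J,h)=\sum_{j=1}^N\left(X_j+JZ_jZ_{j+1}+hZ_j\right).\tag{1}$$

For $J=V/4$ and $h=V/2$ this equals, up to a constant,

$$H_{\rm Ryd}=\sum_jX_j+V\sum_j\hat n_j\hat n_{j+1},\qquad \hat n_j=\tfrac12(1+Z_j).\tag{2}$$

The spins are free at $V=0$, and the PXP model arises as $V\to\infty$.

In Section III we allow the more general ring or open chain

$$H=\sum_j\left(\Gamma_jX_j+J_jZ_jZ_{j+1}+h_jZ_j\right),\tag{3}$$

whose real couplings satisfy, for some $0<r\le1$,

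$$r\le|\Gamma_j|,|J_j|\le 1/r,\qquad |h_j|\le1/r.\tag{4}$$

### B. Time averages and return amplitudes

For an initial density matrix $\rho$, define

$$\bar\rho(T)=\frac1T\int_0^Te^{-iHt}\rho\, e^{iHt}\,dt.\tag{5}$$

The limit $\bar\rho(\infty)$ is the diagonal ensemble. For an eigenstate, $\bar\rho(T)=\rho$. We write $\bar\rho_j(T)$ for the reduction to the block $B_j=\{j,\dots,j+\ell-1\}$. Reference [9] studies the expectation value $\bar L=\operatorname{Tr}[\bar\rho(\infty)Z_1Z_2]$ and its deviation $\Delta\bar L$ from the thermal value. We bound the whole reduced density matrix.

For two configurations $s,s'$ of the $Z_j$ with a common even period $p$, and for $N$ divisible by $p$, define

$$G_N(t)=\langle s'|e^{-iHt}|s\rangle.\tag{6}$$

We also write $\delta A=i[H,A]$, $A(t)=e^{iHt}Ae^{-iHt}$ and $|A|^2=A^\dagger A$.

## III. Local support starting from an arbitrary state

In this section we prove the following result and then apply it to scars.

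**Theorem 1 (full local support).** *Given $\ell\ge1$ and $0<r\le1$, there are integers $K,W$ and a constant $c>0$, depending only on $\ell$ and $r$, with the following property. Take any chain (3) obeying (4), any initial state, any $T\in(0,\infty]$, and any window of $W$ consecutive sites. Then the window contains a block $B_j$ with*

$$\bar\rho_j(T)\ \ge\ c\,\min(1,T)^{2K}\,\mathbb 1.\tag{7}$$

The constants do not depend on $N$, so the order of the limits $N\to\infty$ and $T\to\infty$ is irrelevant.

For the uniform ring (1) and a translation-invariant $\rho$, the bound holds on every block. The same is true for $|\mathbb Z_2\rangle$, as one sees by applying the theorem with $\ell+1$ in place of $\ell$. Thus the Néel state visits every local state with a frequency bounded away from zero.

### A. Incompatibility of local constraints with the dynamics

Let $P_j=|\varphi_j\rangle\langle\varphi_j|$, where $\varphi_j$ is any unit vector on $B_j$. Let $\Omega$ be the compact product space of all sequences $\xi=(\Gamma_j,J_j,h_j,\varphi_j)_{j\in\mathbb Z}$ obeying (4). If a state satisfied the constraints $P_j\psi=0$ at all times, it would be annihilated by every $\delta^kP_j$. We show that finitely many of these conditions are already inconsistent.

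**Lemma 1.** *There are $K$ and $\gamma>0$ such that, for all $\xi\in\Omega$,*

$$S_K(\xi):=\sum_{|j|\le K}\sum_{k=0}^K|\delta^kP_j|^2\ \ge\ \gamma\,\mathbb 1.\tag{8}$$

*Proof.* Suppose not. The lowest eigenvalue of $S_K$ is continuous on $\Omega$. So for each $K$ there are a point $\xi_K$ and a state $\omega_K$ of the infinite chain with $\omega_K(S_K(\xi_K))=0$.

*Step 1: an ergodic counterexample.* Call a continuous map from $\Omega$ to the operators on a fixed finite set of sites a *local element*. Its support refers to the spins only. Let $\mathfrak A$ be the $C^*$-algebra generated by the local elements. The derivation $\delta$ acts on them pointwise in $\xi$.

Let $\theta$ shift the spins and the sequence $\xi$ together, so that $\theta P_j=P_{j+1}$ and $\theta\delta=\delta\theta$. Scalar functions of $\xi$ are central. Hence $[A,\theta^mB]=0$ for local $A,B$ and large $m$.

A weak-$*$ limit point of the states $A\mapsto\omega_K(A(\xi_K))$ vanishes on every $|\delta^kP_j|^2$. Averaging over shifts gives a $\theta$-invariant state with the same property. These elements are positive, so the invariant states vanishing on them form a nonempty closed face of the set of invariant states. By the Krein–Milman theorem, this face contains an extremal invariant state $\nu$. For an asymptotically abelian shift, extremal invariant states cluster in the mean [18]:

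$$\lim_{M\to\infty}\frac1M\sum_{m=1}^M\nu(A\,\theta^mB)=\nu(A)\nu(B).\tag{9}$$

Put $\|A\|_\nu=\nu(|A|^2)^{1/2}$, and define the set of all constraints,

$$\mathcal N=\{A\text{ local}:\ \|\delta^kA\|_\nu=0\text{ for all }k\ge0\}.$$

By the Leibniz rule and $\|CA\|_\nu\le\|C\|\,\|A\|_\nu$, the set $\mathcal N$ is a left ideal of the local elements. It is invariant under $\delta$ and $\theta$. It contains $P_0$ and does not contain $\mathbb 1$.

*Step 2: distant products.* We claim that

$$A,B\notin\mathcal N\quad\Longrightarrow\quad A\,\theta^mB\notin\mathcal N\ \text{ for arbitrarily large }m.\tag{10}$$

The argument adapts a standard one for prime ideals under a derivation [19]. Let $\alpha,\beta$ be the smallest orders with $\|\delta^\alpha A\|_\nu>0$ and $\|\delta^\beta B\|_\nu>0$. Take $m$ so large that the derivatives of $A$ and of $\theta^mB$ up to order $\alpha+\beta$ have disjoint supports.

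Expand $\delta^{\alpha+\beta}(A\,\theta^mB)$ by the Leibniz rule. Every term but one contains a factor of zero seminorm, and that factor can be commuted to the right. Therefore

$$\|\delta^{\alpha+\beta}(A\,\theta^mB)\|_\nu^2=\binom{\alpha+\beta}{\alpha}^2\,\nu\!\left(|\delta^\alpha A|^2\,\theta^m|\delta^\beta B|^2\right).$$

By (9), the right side has a positive mean in $m$. This proves (10).

*Step 3: two constraints generate a product constraint.* Let $A$ be supported on sites $\le n$. Then

$$\delta A=\delta_nA+iJ_n[Z_n,A]\,Z_{n+1},\tag{11}$$

where $\delta_nA$ comes from the terms of $H$ on sites $\le n$ and is supported there. Thus $\delta A$ commutes with $Z_{n+1}$, and so $\delta^2A$ is supported on sites $\le n+1$. Apply $\delta$ to $[Z_{n+1},\delta A]=0$ and use $\delta Z_j=2\Gamma_jY_j$. This gives

$$[Z_{n+1},\delta^2A]=4J_n\Gamma_{n+1}\,[Z_n,A]\,X_{n+1}.\tag{12}$$

Iterating (12) produces a string of $X$ operators, familiar from Refs. [11, 20]. Let $B$ be supported on sites $\ge n'=n+m+1$, with $m\ge0$. Using (12) $m$ times and then (11), we find

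$$[\delta^{2m+1}A,B]=g\,X_{n+1}\cdots X_{n+m}\,[Z_n,A]\,[Z_{n'},B],\tag{13}$$

where $g=iJ_{n+m}\prod_{k=1}^m4J_{n+k-1}\Gamma_{n+k}$.

If $A,B\in\mathcal N$, both products in the commutator lie in $\mathcal N$. The function $g$ is invertible by (4), and so is the string. Multiplying from the left by their inverses gives

$$[Z_n,A]\,[Z_{n'},B]\in\mathcal N.\tag{14}$$

This remains true when $B$ and $n'$ are shifted arbitrarily far to the right. By (10), one of the two commutators in (14) must itself lie in $\mathcal N$. Since $A$ and $B$ were chosen independently, at least one of the following holds.

- (R) For all $n$ and all $A\in\mathcal N$ supported on sites $\le n$, $[Z_n,A]\in\mathcal N$.
- (L) For all $n$ and all $B\in\mathcal N$ supported on sites $\ge n$, $[Z_n,B]\in\mathcal N$.

*Step 4: removing sites one at a time.* Assume (R). The case (L) is its mirror image. Let $\mathcal N_n$ denote the elements of $\mathcal N$ supported on sites $\le n$, and take $A\in\mathcal N_n$.

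First, $AZ_n=Z_nA-[Z_n,A]\in\mathcal N_n$. So $\mathcal N_n$ is closed under right multiplication by $Z_n$. Next, (11) and (R) give $\delta_nA\in\mathcal N_n$. In the identity

$$\delta(AZ_n)=(\delta_nA)Z_n+iJ_nZ_{n+1}[Z_n,A]Z_n+2\Gamma_nAY_n,$$

the left side and the first two terms on the right therefore lie in $\mathcal N$. Hence $AY_n\in\mathcal N_n$.

It follows that $\mathcal N_n$ is closed under multiplication on both sides by every operator at site $n$. In particular, the normalized partial trace over that site,

$$\tfrac14\left(A+X_nAX_n+Y_nAY_n+Z_nAZ_n\right),$$

lies in $\mathcal N_{n-1}$. Starting from $P_0$ and tracing out its $\ell$ sites, we obtain $2^{-\ell}\mathbb 1\in\mathcal N$. This is a contradiction. ∎

### B. From short times to the diagonal ensemble

*Proof of Theorem 1.* Take $K,\gamma$ from Lemma 1 and set $W=4K+\ell+2$. Label the window by $-2K-1,\dots,2K+\ell$. For $|j|\le K$ and $k\le K+1$, the operator $\delta^kP_j$ involves only this window. So (8) holds in the finite chain, and $\|\delta^{K+1}P_j\|\le M$ for a constant $M=M(\ell,r)$.

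For a unit vector $\psi$, Taylor's theorem gives

$$P_j(t)\psi=\sum_{k=0}^K\frac{t^k}{k!}\,(\delta^kP_j)\psi+R_j(t),\qquad\|R_j(t)\|\le M|t|^{K+1}.$$

Let $\kappa>0$ be the lowest eigenvalue of the Gram matrix of the functions $u^k/k!$, $0\le k\le K$, in $L^2[0,1]$. Using $\|x+y\|^2\ge\frac12\|x\|^2-\|y\|^2$ and (8), we find for $\tau\le1$

$$\frac1\tau\int_0^\tau\sum_{|j|\le K}\|P_j(t)\psi\|^2dt\ \ge\ \tfrac12\kappa\gamma\,\tau^{2K}-(2K+1)M^2\tau^{2K+2}.$$

The right side is at least $\kappa\gamma\tau^{2K}/4$ when $\tau\le\tau_0$, where

$$\tau_0^2=\min\left\{1,\frac{\kappa\gamma}{4(2K+1)M^2}\right\}.\tag{15}$$

Since $\psi$ is arbitrary, the same bound holds on every time interval of length $\tau$. Choose $\tau=\min(T,\tau_0)$. Disjoint intervals of this length cover at least half of $[0,T]$, so

$$\sum_{|j|\le K}\langle\varphi_j|\bar\rho_j(T)|\varphi_j\rangle\ \ge\ \tfrac18\kappa\gamma\,\tau_0^{2K}\min(1,T)^{2K}.\tag{16}$$

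This extends to mixed states by linearity, and to $T=\infty$ by taking the limit. It holds for all choices of the $\varphi_j$. Taking each $\varphi_j$ to be a lowest eigenvector of $\bar\rho_j(T)$ proves (7), with $c=\kappa\gamma\tau_0^{2K}/[8(2K+1)]$. ∎

### C. Absence of constrained scars

**Corollary 1.** *Consider a chain (3) obeying (4), with $N\ge W$.*

*(a) If $2^\ell>D^2$, then $|\langle\chi|\psi\rangle|^2\le1-c$ for every normalized eigenstate $\psi$ and every normalized MPS $\chi$ of bond dimension at most $D$. The tensors may depend on the site and on $N$.*

*(b) Let $\mathcal S$ be the common kernel of nonzero projectors, one on each block $B_j$. Then $\mathcal S$ contains no eigenstate and no trajectory of positive duration. Every normalized $\psi\in\mathcal S$ has energy variance $\sigma_H^2\ge3c$.*

*Proof.* (a) Choose a block on which $\psi$ obeys (7). The reduced state of $\chi$ there has rank at most $D^2$. So a nonzero projector $P$ on this block annihilates $\chi$, and $1-|\langle\chi|\psi\rangle|^2\ge\langle\psi|P|\psi\rangle\ge c$.

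(b) By (7), the time-averaged weight outside $\mathcal S$ is at least $c\min(1,T)^{2K}$. For $\psi\in\mathcal S$, the weight outside $\mathcal S$ at time $t$ is at most $1-|\langle\psi|e^{-iHt}|\psi\rangle|^2\le\sigma_H^2t^2$. Averaging over $0\le t\le1$ gives $\sigma_H^2\ge3c$. ∎

Part (a) shows that the exact PXP scars of Ref. [7] have no continuation to finite $V$ with bounded bond dimension. Part (b) excludes projector embeddings [6]. It also excludes asymptotic scars [21], whose variance tends to zero, inside any such $\mathcal S$.

Part (b) covers towers as well, although their bond dimension grows with $N$. The reason is a counting argument of Navascués and Vértesi [22]. On a block, an MPS of period $p$ and bond dimension $D$ is supported on $D^2$ vectors. These are homogeneous polynomials of degree $\ell$ in the $2pD^2$ tensor entries. As the tensors vary, they span a space of dimension at most

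$$D^2(\ell+1)^{2pD^2},$$

which is less than $2^\ell$ for large $\ell$. All such MPS, and all their linear combinations, therefore lie in a single subspace $\mathcal S$. This includes every tower obtained by expanding a periodic MPS in a parameter, and the variational scar orbit of Ref. [23].

The hypotheses of Theorem 1 are needed.

- At $J=0$, or at zero transverse field, there are product eigenstates.
- On the ladder and the square lattice there are singlet-product eigenstates [15].
- The second-neighbor chain $\sum_j(X_j-Z_{j-1}Z_{j+1})$ annihilates the cluster state.

Nor can "one block per window" be replaced by "every block". Let the right half of an open chain mirror the left half, with all couplings negated. The product of Bell pairs $|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$ on mirror sites is then an eigenstate [24], and its two central spins are in a pure state.

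### D. Approach to the two ends of the line $J/h=1/2$

Local constraints reappear at both ends of the Rydberg line. The next result, proved in Appendix A, limits how quickly this happens. It also gives one threshold size for the entire $(h,J)$ plane.

**Proposition 1.** *For each $\ell$ there are $N_0$ and $c_0,\mu>0$ such that, for the ring (1) with any $J\neq0$, any $h$, any $N\ge N_0$, any initial state and any $T\ge1$,*

$$\frac1N\sum_j\bar\rho_j(T)\ \ge\ c_0\,r^{\mu}\,\mathbb 1,\qquad r=\min\{|J|,|J|^{-1},|h|^{-1}\}.\tag{17}$$

On the Rydberg line, $r=\min(V/4,2/V)$. A power law is the correct form at both ends.

At large $V$, the states $|\mathbb Z_2\rangle$ and $|\mathbb Z_0\rangle$ have $\langle H_{\rm Ryd}\rangle=0$. Energy conservation then keeps the density of $\uparrow\uparrow$ pairs at most $1/V$ at all times.

At small $V$, the trial state with all $X_j=-1$ has energy $N(-1+V/4)$. Since the interaction is nonnegative, the density of sites with $X_j=+1$ in the ground state is at most $V/8$.

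## IV. Revivals starting from $|\mathbb Z_2\rangle$ and $|\mathbb Z_0\rangle$

Theorem 1 does not prevent a state from spreading and later refocusing. In this section we exclude that for the uniform ring (1).

**Theorem 2 (no perfect revival).** *Let $J\neq0$, $h$ and $t\neq0$ be real. Let $s,s'$ be configurations with a common even period $p$.*

*(a) In the infinite chain started in $|s\rangle$, some spin has nonzero probability to differ from $s'$ at time $t$.*

*(b) There are $C,f>0$ such that, for all $N$ divisible by $p$,*

$$|G_N(t)|\le Ce^{-fN}.\tag{18}$$

*The constants can be chosen uniformly on compact sets of $(J,h,t)$ with $Jt\ne0$.*

In particular, $|\mathbb Z_2\rangle$ and $|\mathbb Z_0\rangle$ never return to themselves, and one Néel state never evolves into the other. We first show that a revival of the infinite chain would force an exact revival on every finite ring. We then show that the highest energy level cannot satisfy the resulting phase condition.

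### A. Transfer operator along the chain

Spatial transfer matrices are a standard tool for return amplitudes [25]. We use a continuous-time version.

Let $\mathcal P_j$ be the set of paths $\eta:[0,1]\to\{\pm1\}$ from $s_j$ to $s'_j$ with a finite number $m(\eta)$ of flips. Give it Lebesgue measure on the ordered flip times, so that the paths with $m$ flips have total mass $1/m!$. The Dyson expansion in the transverse field reads

$$G_N(t)=\int\prod_{j=1}^N k(\eta_j,\eta_{j+1})\,d\eta_j,$$

$$k(\eta,\eta')=(-it)^{m(\eta)}\exp\Big[-it\int_0^1(J\eta\eta'+h\eta)\,du\Big].\tag{19}$$

Since $\sum_m|t|^{2m}/m!<\infty$, this kernel defines Hilbert–Schmidt operators $k_j:L^2(\mathcal P_{j+1})\to L^2(\mathcal P_j)$. They are entire functions of $(J,h,t)$. As $p\ge2$, the product $\mathcal T=k_1\cdots k_p$ is trace class and entire in trace norm.

Let $\lambda_i$ be its nonzero eigenvalues, with algebraic multiplicity, and let $\varrho$ be its spectral radius. The theorems of Lidskii and Weyl [26] give

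$$G_{np}=\operatorname{Tr}\mathcal T^n=\sum_i\lambda_i^n,\qquad\sum_i|\lambda_i|\le\|\mathcal T\|_1.\tag{20}$$

### B. From the infinite chain to every finite ring

Let $q_j^{N}$ be the probability that spin $j$ differs from $s_j'$ at time $t$ on the ring, and let $q_j^\infty$ be the same probability in the infinite chain. Then

$$q_j^N\ \le\ 1-|G_N|^2\ \le\ \sum_{i=1}^Nq_i^N.\tag{21}$$

We use the Lieb–Robinson bound for nearest-neighbor interactions [27]. It states that truncating $H$ to distance $R\ge1$ from site $j$ changes $Z_j(t)$ by at most $(C_1|t|)^R/R!$ in norm, where $C_1$ depends only on the couplings. With $R=N/2-1$ this gives

$$|q_j^N-q_j^\infty|\le(C_1|t|)^{R}/R!,\tag{22}$$

which decays faster than any exponential in $N$.

**Lemma 2.** *(i) If $\varrho\ge1$, then $q_j^\infty=0$ for all $j$.*

*(ii) If $q_j^\infty=0$ for all $j$, then there is a number $\lambda$ with $|\lambda|=1$ such that, on every ring of $N=np$ sites,*

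$$e^{-iHt}|s\rangle=\lambda^n|s'\rangle.\tag{23}$$

*Proof.* (i) A finite number $d\ge1$ of eigenvalues have modulus $\varrho$. By recurrence on the torus, $(\lambda_i/\varrho)^n\to1$ for all of them along some sequence $n\to\infty$. By (20), $G_{np}/\varrho^n\to d$ along this sequence. Since $|G_{np}|\le1$, we must have $\varrho=d=1$ and $|G_{np}|\to1$. Equations (21) and (22) then give $q_j^\infty=0$.

(ii) By (21) and (22), $1-|G_{np}|^2$ decays faster than any exponential. Therefore

$$F(z)=\sum_{n\ge1}|G_{np}|^2z^n=\frac z{1-z}+\text{an entire function}.$$

On the other hand, (20) gives

$$F(z)=\sum_{i,k}\frac{\lambda_i\bar\lambda_kz}{1-\lambda_i\bar\lambda_kz}.$$

This series is meromorphic in the plane, because $\sum_i|\lambda_i|<\infty$. A value $\zeta=\lambda_i\bar\lambda_k$ attained by $d_\zeta$ pairs produces a pole at $1/\zeta$ with residue $-d_\zeta/\zeta$, so no pole can cancel.

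Comparing the two expressions shows that there is exactly one pair $(i,k)$, and that its product is $1$. Thus $\mathcal T$ has a single nonzero eigenvalue $\lambda$, and $|\lambda|=1$. Hence $G_{np}=\lambda^n$, which is equivalent to (23). ∎

### C. Obstruction from the highest energy level

Let $E_N$ be the largest eigenvalue of (1).

**Lemma 3.** *For $J>0$, any real $h$, and integers $2\le a<b$,*

$$2E_{a+b}<E_{2a}+E_{2b}.\tag{24}$$

The non-strict inequality follows from the trace inequality of Kennedy, Lieb and Shastry. For Heisenberg models its analogue is known as Schupp's inequality [28]. For strictness we use a kernel argument in the manner of Lieb [29].

*Proof.* Cut the ring into arcs of $a$ and $b$ sites, and label the second arc backwards. A real state is then a real $2^a\times2^b$ matrix $\Psi$, on which $H$ acts as

$$\Psi\mapsto H^{o}_a\Psi+\Psi H^{o}_b+J\sum_eZ_e\Psi Z_e.\tag{25}$$

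Here $H^o$ is the open-chain Hamiltonian, and $e$ runs over the first and last site of each arc.

Let $\Psi$ be a normalized top eigenvector. Write its singular value decomposition as $\Psi=U_1\Sigma U_2^T$, keeping only the positive singular values. Then $\Psi_1=U_1\Sigma U_1^T$ and $\Psi_2=U_2\Sigma U_2^T$ are normalized states on rings of $2a$ and $2b$ sites.

The arc terms in the energy of $\Psi$ are $\operatorname{Tr}(H^o_a\Psi_1^2)+\operatorname{Tr}(H^o_b\Psi_2^2)$. This is the mean of the arc terms for $\Psi_1$ and $\Psi_2$. For a connecting bond, define the symmetric matrices $x_i=\Sigma^{1/2}U_i^TZ_eU_i\Sigma^{1/2}$. Then

$$\operatorname{Tr}(\Psi^TZ_e\Psi Z_e)=\operatorname{Tr}(x_1x_2)\le\tfrac12\sum_{i=1,2}\operatorname{Tr}x_i^2=\tfrac12\sum_{i=1,2}\operatorname{Tr}(\Psi_iZ_e\Psi_iZ_e).$$

Since $J>0$, we conclude that

$$2E_{a+b}\le\langle H\rangle_{\Psi_1}+\langle H\rangle_{\Psi_2}\le E_{2a}+E_{2b}.$$

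Suppose equality holds. Then $\Psi_2$ is a top eigenvector:

$$H^o_b\Psi_2+\Psi_2H^o_b+J\sum_eZ_e\Psi_2Z_e=E_{2b}\Psi_2.\tag{26}$$

As a matrix, $\Psi_2$ is positive semidefinite with rank at most $2^a<2^b$, so its kernel is nonzero. Let $v$ lie in the kernel. The expectation of (26) in $v$ gives $\sum_e\langle Z_ev|\Psi_2|Z_ev\rangle=0$, and hence $\Psi_2Z_ev=0$. Applying (26) to $v$ now gives $\Psi_2H_b^ov=0$. So the kernel is invariant under $Z_1$ and $H_b^o$.

These two operators generate the full matrix algebra. Indeed, $[H_b^o,Z_1]\propto Y_1$, so the algebra contains all operators on site 1. It therefore contains $JZ_1Z_2+H'$, where $H'$ is the open chain on sites $2,\dots,b$. Conjugation by $X_1$ separates the two terms. So the algebra contains $Z_2$ and $H'$, and we continue by induction.

The kernel is thus the whole space, which contradicts $\Psi_2\neq0$. ∎

*Proof of Theorem 2.* We show that (23) is impossible. Conjugation by $\prod_jZ_j$ sends $H(J,h)$ to $-H(-J,-h)$. It preserves the form of (23), with $t\to-t$ and $\lambda\to\pm\lambda$. We may therefore assume $J>0$.

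In the $Z$ basis, $H$ is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem, its top eigenvector $\Phi_N$ has strictly positive components. Projecting (23) on this vector gives

$$e^{-itE_{np}}\,\Phi_{np}(s)=\lambda^n\,\Phi_{np}(s').$$

Comparing phases, $e^{-itE_{np}}=\lambda^n$ for every $n$. Hence

$$E_{(n+1)p}-2E_{np}+E_{(n-1)p}\ \in\ \frac{2\pi}{t}\,\mathbb Z.\tag{27}$$

Apply Lemma 3 with $a=(n-1)p/2$ and $b=(n+1)p/2$. It shows that the left side of (27) is positive for all $n\ge3$, so it is at least $2\pi/|t|$. Then $E_{np}$ grows quadratically in $n$. This contradicts $E_N\le N(1+|J|+|h|)$.

Lemma 2 now gives both part (a) and $\varrho<1$. By (20), $|G_{np}|\le\|\mathcal T\|_1\,\varrho^{\,n-1}$, which is (18). Uniformity on compact sets follows because $\|\mathcal T\|_1$ is continuous and $\varrho$ is upper semicontinuous. ∎

### D. Level weights and the onset of the crossover

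Scars are usually identified by their large overlap with the initial state. Let $w_N(E)$ be the weight of $|s\rangle$ in the eigenspace of energy $E$. At $V=0$ these weights are binomial, and the largest is asymptotic to $\sqrt{2/(\pi N)}$. This saturates the general bound of Ref. [16], as does any tower with binomial weights. Theorem 2 improves that bound at every nonzero coupling.

**Corollary 2.** *For $J\neq0$, any $h$ and any configuration $s$ of even period $p$, as $N\to\infty$ through multiples of $p$,*

$$\sqrt N\,\max_Ew_N(E)\to0.\tag{28}$$

Consequently no set of $O(\sqrt N)$ levels carries a finite fraction of $|\mathbb Z_2\rangle$ or $|\mathbb Z_0\rangle$.

The revival is nevertheless lost smoothly. For the Néel state at the first free revival time $t=\pi$, the logarithmic fidelity per site is analytic near $V=0$, with

$$\lim_{N\to\infty}\frac1N\ln|G_N(\pi)|^2=-\frac{\pi^2V^2}{64}+O(V^3).\tag{29}$$

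Both statements are proved in Appendix B. Equation (29) is consistent with the smooth crossover of Ref. [9]: the rate in (18) is positive for every $V\ne0$, but it can be too small to be visible on short rings.

## V. Summary and discussion

We have shown that the Ising chain with $J\neq0$ supports neither of the two standard exact mechanisms of scarring. No extensive family of local constraints is compatible with its dynamics, whatever the initial state and even with disorder. In the uniform chain, no periodic spin configuration revives perfectly. Both results hold throughout the plane studied in Ref. [9], apart from the free line $J=0$, and both survive the thermodynamic limit. The scar signatures observed at finite $V$ are therefore approximate in these two senses, and no tuning of $J$ and $h$ makes them exact.

The results have three limitations. First, the constants $K,W,c,\mu,f$ come from existence arguments and are not explicit. Second, exact eigenstates that obey no local constraint, such as locally maximally mixed states of large entanglement, are not excluded. Third, full local support is weaker than thermalization. Theorem 1 also holds on the integrable line $h=0$, and both theorems allow long prethermal plateaus [30]. We have therefore not decided whether $\Delta\bar L$ vanishes in the infinite chain for $Jh\neq0$, either on or off the Ising transition line.

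## Appendix A: Dependence of the bound on the couplings

Here we prove Proposition 1. Take uniform couplings with $\Gamma_j=1$, and the same unit vector $\varphi$ on every block. The entries of $S_K$ are then polynomials in $J$, $h$, $\operatorname{Re}\varphi$ and $\operatorname{Im}\varphi$. The sets

$$\mathcal Z_K=\{(J,h,\varphi):\ \|\varphi\|=1,\ \det S_K=0\}$$

are real algebraic. They decrease with $K$, because $S_{K+1}\ge S_K$. By Hilbert's basis theorem they are constant from some $K_0=K_0(\ell)$ on. By Lemma 1 their intersection lies in $\{J=0\}$. Hence $S_{K_0}$ is positive definite whenever $J\neq0$.

Let $\gamma(r)$ be the minimum of its lowest eigenvalue over $r\le|J|\le1/r$, $|h|\le1/r$ and $\|\varphi\|=1$. This function is positive and nondecreasing on $(0,1]$. It is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function of one variable grows at most polynomially at infinity [31]. Applying this to $x\mapsto1/\gamma(1/x)$ gives $\gamma(r)\ge c_1r^{\mu_1}$ for some $c_1,\mu_1>0$.

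Now repeat Section III B with $K=K_0$ and $N\ge N_0=4K_0+\ell+2$. We may take $M$ to be a constant times $r^{-(K_0+1)}$. By (15), $\tau_0$ is bounded below by a constant times a power of $r$. For $T\ge1$, the same then holds for the right side of (16). Averaging (16) over all translations of the ring, for each $\varphi$, gives (17). ∎

## Appendix B: Expansion near the exactly reviving points

Here $s'=s$. At $t=0$, and also at $V=0$ with $t=\pi$, the kernel (19) does not depend on $\eta'$. So $\mathcal T$ has rank one, and its nonzero eigenvalue is $G_p=1$.

In a small complex neighborhood of either point, $\mathcal T$ has a simple analytic eigenvalue $\lambda$ with $|\lambda-1|<1/4$, and all other eigenvalues have modulus at most $1/2$. By (20),

$$G_{np}=\lambda^n+O(2^{-n})\tag{B1}$$

uniformly in this neighborhood. Thus $N^{-1}\ln G_N\to p^{-1}\ln\lambda$ uniformly, and the Taylor coefficients converge as well.

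*Proof of Corollary 2.* The energy variance of $|s\rangle$ is $N$. So $p^{-1}\ln|\lambda|=-t^2/2+O(t^3)$ for real $t$. By (B1) there is a $t_0>0$ such that

$$|G_N(t)|\le e^{-Nt^2/4}+O(2^{-N/p}),\qquad|t|\le t_0.$$

For any fixed $\tau>t_0$, Theorem 2 makes $G_N$ exponentially small, uniformly on $t_0\le|t|\le\tau$. Positivity of the Fejér kernel gives

$$w_N(E)\le\frac1\tau\int_{-\tau}^{\tau}\Big(1-\frac{|t|}\tau\Big)e^{iEt}G_N(t)\,dt\le\frac1\tau\int_{-\tau}^\tau|G_N(t)|\,dt.$$

Therefore $\limsup_N\sqrt N\max_Ew_N(E)\le2\sqrt\pi/\tau$. Letting $\tau\to\infty$ proves (28). ∎

*Derivation of (29).* By (B1), it suffices to compute the second order in $V$ at finite $N$. Let $Q=\sum_j\hat n_j\hat n_{j+1}$. Under the free evolution, $Z_j(t)=Z_j\cos2t+Y_j\sin2t$, so

$$\int_0^\pi Q(t)\,dt=\frac{\pi N}4+\frac\pi8\sum_j\left(Z_jZ_{j+1}+Y_jY_{j+1}\right).$$

To second order, $1-|G_N(\pi)|^2$ equals $V^2$ times the variance of this operator in $|\mathbb Z_2\rangle$. For $N\ge4$, the vectors $Y_jY_{j+1}|\mathbb Z_2\rangle$ are orthonormal and orthogonal to $|\mathbb Z_2\rangle$. The variance is therefore $\pi^2N/64$, which gives (29). ∎
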